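\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\EE}{\mathtt{E}}
\newcommand{\zj}[1]{\mathbf{0}^{(#1)}}

\title{Intervals of oracles and the probabilities of universal machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias, Cenzer and Porter proved that the totality probabilities of universal oracle machines are exactly the 2-random $\mathbf{0}'$-right-c.e.\ reals in $(0,1)$. We give a short proof of this theorem from the definitions. To obtain a machine with a prescribed probability, we read the oracle as a real number and compare it with that probability. The formula that expresses the comparison already describes the machine, so prefix-free sets, the Kraft--Chaitin theorem and approximations to $\Sigma^0_2$ sets are not needed. One lemma then passes from arbitrary machines to universal ones. The same lemma yields the companion characterizations for other machine models, and for outputs whose domain is cofinite, is computable, or computes the halting problem.
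\end{abstract}

\section{Introduction}
Suppose that the oracle of a Turing machine is produced by tossing a fair coin. Each arithmetical property of the output then has a probability, and one can ask which real numbers arise in this way when the machine is universal. Barmpalias, Cenzer and Porter \cite{BCP} answered this question for several classical properties, the first of which is totality. In each case the probabilities are the reals that can be approximated from one side with a suitable jump of the empty set and are random relative to that jump. The purpose of this note is to give a simpler proof.

\subsection{Previous work and outline of the argument}
Chaitin \cite{Chaitin} showed that the halting probability of a universal prefix-free machine is \ml random. Work of Solovay \cite{Solovay}, of Calude, Hertling, Khoussainov and Wang \cite{CHKW}, and of Ku\v{c}era and Slaman \cite{KS} identified these probabilities with the random left-c.e.\ reals in $(0,1)$. Bienvenu and Shen \cite{BS} give an elementary account. A 2-random probability was found by Becher, Daicz and Chaitin \cite{BDC}, and Becher and Grigorieff \cite{BG} derived $n$-random probabilities from completeness results for index sets. Exact characterizations at higher levels are due to Barmpalias and Dowe \cite{BD} and to \cite{BCP}; see the survey \cite{Survey}.

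The proof of the totality theorem in \cite{BCP} represents a real by a prefix-free $\Sigma^0_2$ set of strings, using the Kraft--Chaitin theorem relative to $\emptyset'$. It approximates such sets by Lachlan's hat trick and builds a machine in stages from the approximation. For the converse direction, this machine must also stay undefined above a reserved string, where a universal machine is later inserted. Three theorems on random left-c.e.\ reals are quoted along the way. The sequel \cite{BCP2} also works with prefix-free sets and their approximations, and we know of no other published proof.

Our argument has two steps.
\begin{enumerate}[(1)]
\item If $\alpha$ is $\mathbf{0}'$-right-c.e., then `$0.X\geq 1-\alpha$' is a $\Pi^0_2$ condition on the oracle $X$, and it holds with probability $\alpha$. The machine that searches for the witnesses of this condition is total exactly when the condition holds. This replaces the coding, the approximation and the construction in stages.
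\item Since every such $\alpha$ in $[0,1]$ is obtained, we can pass to universal machines by taking a weighted average of two machines. No string has to be reserved, and the argument is the same for all the properties and models that we consider.
\end{enumerate}
The idea of writing a random real as a small multiple of a universal probability plus a remainder comes from \cite{CHKW} and is also used in \cite{BCP}. The facts about left-c.e.\ reals that it requires are known. We prove them in Section~\ref{sec:ml}, in a few lines each, by arguments adapted from \cite{BS}. The proof of the totality theorem ends with Section~\ref{sec:universal} and assumes only elementary computability theory.

\subsection{Machines and outcomes}
An oracle machine $M$ with oracle $X\in 2^{\omega}$ computes a partial function $M(X)\colon n\mapsto M(X,n)$ on $\Nat$. We write $\ast$ for concatenation and $\preceq$ for the prefix relation, and we fix an effective list $(M_e)$ of the oracle machines.

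\begin{defi}[Universality]
An oracle machine $U$ is universal if $U(\sigma_e\ast X)=M_e(X)$ for all $e$ and $X$, where $e\mapsto\sigma_e$ is some computable map into a prefix-free set of strings.
\end{defi}

A \emph{monotone machine} is a partial computable map $N$ from strings to strings that preserves $\preceq$ on its domain. Its output $N(X)$ is the supremum of its values on the prefixes of $X$. Infinitary self-delimiting machines are defined in Section~\ref{sec:sd}. In both models, $U$ is universal if it behaves on $\sigma_e\ast\tau$ as the $e$th machine does on $\tau$, for all $e$ and $\tau$, with $(\sigma_e)$ as above.

An \emph{outcome} $\EE$ is a property of outputs. We let $\EE(M)$ be the class of oracles on which the output of $M$ has this property. The \emph{probability} of $\EE$ for $M$ is the uniform measure $\mu(\EE(M))$.

\subsection{Characterizations of the probabilities}
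A real is \emph{$Z$-left-c.e.}\ if the set of rationals below it is c.e.\ in $Z$, and it is \emph{$Z$-right-c.e.}\ if its negative is $Z$-left-c.e. It is \emph{$n$-random} if it is \ml random relative to $\zj{n-1}$. The main theorem is the following \cite[Theorem 1.4]{BCP}.

\begin{thm}[Totality]\label{thm:tot}
A real is the probability of a total output for some universal oracle machine if and only if it is a 2-random $\mathbf{0}'$-right-c.e.\ real in $(0,1)$. The same holds for the probability that the output has infinite domain.
\end{thm}

We also prove the other three characterizations of that paper \cite[Theorems 1.5, 1.8, 1.9]{BCP}.

\begin{thm}[Length of the output in other models]\label{thm:models}
The probabilities of infinite output for universal monotone machines are exactly the 2-random $\mathbf{0}'$-right-c.e.\ reals in $(0,1)$. The probabilities that universal infinitary self-delimiting machines converge with finite output are exactly the 2-random $\mathbf{0}'$-left-c.e.\ reals in $(0,1)$.
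\end{thm}

The second clause is stated for finite output, as in \cite[Section 4]{BCP}. Remark~\ref{rem:sd} explains why this is necessary.

\begin{thm}[Cofinite and computable domains]\label{thm:cof}
The probabilities that the output of a universal oracle machine has cofinite domain are exactly the 3-random $\zj{2}$-left-c.e.\ reals in $(0,1)$. The same holds for computable domain.
\end{thm}

\begin{thm}[Domains that compute the halting problem]\label{thm:hard}
The probabilities that the domain of the output of a universal oracle machine computes $\emptyset'$ are exactly the 4-random $\zj{3}$-left-c.e.\ reals in $(0,1)$.
\end{thm}

Theorems~\ref{thm:cof} and~\ref{thm:hard} each need one classical index set construction, carried out relative to the oracle. We include both constructions. The proof of Theorem~\ref{thm:hard} is only outlined in \cite{BCP}.

\section{Background and notation}
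We follow Soare \cite{Soare} for computability theory and Downey and Hirschfeldt \cite{DH} for randomness. We write $[\sigma]$ for the class of oracles that extend $\sigma$, and $0.X$ for the real with binary expansion $X$. A real is $Z$-left-c.e.\ exactly when it is the limit of a nondecreasing $Z$-computable sequence of rationals, and the sequence can be taken strictly increasing. Such reals are closed under sums and under multiplication by positive rationals.

\subsection{Measures of arithmetical classes}
The first half of the next lemma is standard. The second half is step (1) of the outline.

\begin{lem}[Measures and intervals]\label{lem:measure}
Let $n\geq 1$. The measure of a $\Sigma^0_n$ class is $\zj{n-1}$-left-c.e. Conversely, if $\alpha\in[0,1]$ is $\zj{n-1}$-left-c.e., then
\[
L_\alpha=\{X\mid 0.X<\alpha\}
\]
is a $\Sigma^0_n$ class of measure $\alpha$.
\end{lem}
\begin{proof}
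We prove the first claim, uniformly in an index of the class, by induction. It is clear for $n=1$. A $\Sigma^0_{n+1}$ class is an increasing union of uniformly $\Pi^0_n$ classes. Their measures are uniformly $\zj{n-1}$-right-c.e., hence uniformly $\zj{n}$-computable, so their supremum is $\zj{n}$-left-c.e.

For the converse, $L_\alpha$ has measure $\alpha$, and $X\in L_\alpha$ if and only if $X$ has a prefix in
\[
S_\alpha=\{\sigma\mid 0.\sigma+2^{-|\sigma|}<\alpha\}.
\]
This set is c.e.\ in $\zj{n-1}$, so it is $\Sigma^0_n$ by Post's theorem.
\end{proof}

\subsection{Random left-c.e.\ reals}\label{sec:ml}
Fix an oracle $Z$. In this subsection the words computable, c.e., left-c.e.\ and random are all relative to $Z$.

A \emph{test} is a uniformly c.e.\ sequence $(T_k)$ of sets of open rational intervals such that the lengths in $T_k$ sum to at most $2^{-k}$. A real is \emph{random} if no test covers it at every level $k$. A tail of a test is a test, so a random real is missed by infinitely many levels of each test. Rationals are not random, and $\alpha$ is random if and only if $1-\alpha$ is.

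The following argument is Levin's; see \cite{BS}.

\begin{lem}[A random left-c.e.\ real]\label{lem:exists}
There is a random left-c.e.\ real in $[0,1]$.
\end{lem}
\begin{proof}
List all tests effectively, by halting the enumeration of any level that is about to exceed its bound. Let $W$ be the union, over all $e$, of the intervals in level $e+2$ of the $e$th test. Then $W$ is open, has measure at most $1/2$, and contains every nonrandom real. So $[0,1]\setminus W$ has a least element, which is random. A rational $q\geq0$ lies below this element exactly when finitely many of the intervals cover $[0,q]$, and this is a c.e.\ condition.
\end{proof}

The next fact is due to Demuth \cite{Demuth} and Solovay \cite{Solovay}.

\begin{lem}[Adding to a random real]\label{lem:add}
If $\beta$ and $\delta$ are left-c.e., $\beta$ is random and $c\in\Nat$, then $\gamma=2^{-c}\beta+\delta$ is random.
\end{lem}
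\begin{proof}
Take computable strictly increasing approximations $(\beta_s)$ and $(\delta_s)$, and let $\gamma_s=2^{-c}\beta_s+\delta_s$. Suppose that a test $(T_k)$ covers $\gamma$ at every level. For each $I\in T_{k+c}$, wait for an $s$ with $\gamma_s\in I$, and then put $(\beta_s,\beta_s+2^c|I|)$ into level $k$ of a new test. If $\gamma\in I$, the wait ends and $0<\beta-\beta_s\leq 2^c(\gamma-\gamma_s)<2^c|I|$. So the new test covers $\beta$ at every level, a contradiction.
\end{proof}

The last fact is the theorem of Ku\v{c}era and Slaman \cite{KS}, in the additive form of Downey, Hirschfeldt and Nies \cite{DHN}. The proof condenses the interval-shifting argument of \cite{BS} into a single recursion.

\begin{lem}[Subtracting from a random real]\label{lem:subtract}
If $\alpha$ and $\gamma$ are left-c.e., $\alpha$ is random and $\gamma\in[0,1]$, then $\alpha-2^{-c}\gamma$ is left-c.e.\ for infinitely many $c$.
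\end{lem}
\begin{proof}
Let $(\alpha_s)$ be a computable strictly increasing approximation to $\alpha$, and write $\gamma=\sum_s d_s$ for a computable sequence of rationals $d_s\geq0$. For each $c\geq1$ define
\[
x_0=\alpha_0,\qquad x_{s+1}=\max\{\alpha_{s+1},\ x_s+2^{-c}d_s\}.
\]
The intervals $(x_s,\,x_s+2^{1-c}d_s)$ have total length at most $2^{1-c}$, so we can use them as level $c-1$ of a test. Hence, for infinitely many $c$, none of them contains $\alpha$. For such a $c$, if $x_s<\alpha$ then $x_s+2^{-c}d_s<\alpha$, and so $x_{s+1}<\alpha$. Thus $\alpha_s\leq x_s<\alpha$ for all $s$, and $x_s\to\alpha$. It follows that
\[
\alpha-2^{-c}\gamma=x_0+\sum_s\big(x_{s+1}-x_s-2^{-c}d_s\big),
\]
where the terms of the series form a computable sequence of nonnegative rationals.
\end{proof}

\section{Probabilities of oracle and monotone machines}
We first determine the probabilities of arbitrary machines, and then those of universal machines.

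\begin{defi}[Full outcomes]
An outcome $\EE$ is $n$-full if $\EE(M)$ is a $\Sigma^0_n$ class for every machine $M$, and every $\zj{n-1}$-left-c.e.\ real in $[0,1]$ equals $\mu(\EE(M))$ for some machine $M$.
\end{defi}

\subsection{Machines with prescribed totality probability}

\begin{lem}[From an interval to an oracle machine]\label{lem:tot}
The outcomes `the output is not total' and `the output has finite domain' are 2-full.
\end{lem}
\begin{proof}
Both are $\Sigma^0_2$ conditions on the oracle. Let $\alpha\in[0,1]$ be $\mathbf{0}'$-left-c.e. By Lemma~\ref{lem:measure} there is a computable predicate $R$ such that
\[
X\notin L_\alpha\iff\forall m\,\exists s\ R(X,m,s).
\]
Let $M(X,n)$ search for a witness $s$ for each $m\leq n$, and halt when it has found them all. Then $M(X)$ is total for $X\notin L_\alpha$ and has finite domain for $X\in L_\alpha$. So both outcomes have probability $\alpha$.
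\end{proof}

\subsection{From arbitrary machines to universal machines}\label{sec:universal}

\begin{lem}[Universal probabilities of full outcomes]\label{lem:transfer}
If $\EE$ is $n$-full, then its probabilities for universal machines are exactly the $n$-random $\zj{n-1}$-left-c.e.\ reals in $(0,1)$.
\end{lem}
\begin{proof}
We read `left-c.e.' and `random' relative to $\zj{n-1}$.

Let $U$ be universal. By Lemma~\ref{lem:exists} and fullness, there is a machine $M$ whose probability $\beta=\mu(\EE(M))$ is random and left-c.e. If $\sigma$ is the code of $M$ in $U$, then
\begin{equation}\label{eq:split}
\mu(\EE(U))=2^{-|\sigma|}\beta+\mu\big(\EE(U)\setminus[\sigma]\big).
\end{equation}
The last term is the measure of a $\Sigma^0_n$ class, so it is left-c.e. Hence $\mu(\EE(U))$ is left-c.e., and it is random by Lemma~\ref{lem:add}. In particular it is neither $0$ nor $1$.

Conversely, let $\alpha\in(0,1)$ be random and left-c.e. Fix a universal machine $V$ and let $\gamma=\mu(\EE(V))$, which is left-c.e. By Lemma~\ref{lem:subtract}, choose $c$ such that $2^{-c}<\alpha<1-2^{-c}$ and $\alpha-2^{-c}\gamma$ is left-c.e. Then
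\[
\beta=\frac{\alpha-2^{-c}\gamma}{1-2^{-c}}
\]
is a left-c.e.\ real in $[0,1]$, so $\beta=\mu(\EE(M))$ for some machine $M$. Let $U$ read the first $c$ bits of its oracle, and then run $V$ on the remaining bits if the first $c$ were all $0$, and run $M$ on the remaining bits otherwise. Prefixing the codes of $V$ with $0^c$ shows that $U$ is universal, and
\begin{equation}\label{eq:mix}
\mu(\EE(U))=2^{-c}\mu(\EE(V))+(1-2^{-c})\,\mu(\EE(M)).
\end{equation}
The right side equals $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tot}]
Apply Lemma~\ref{lem:transfer} to the outcomes of Lemma~\ref{lem:tot} and take complements. The map $\alpha\mapsto1-\alpha$ preserves 2-randomness and exchanges the $\mathbf{0}'$-left-c.e.\ reals with the $\mathbf{0}'$-right-c.e.\ reals.
\end{proof}

\subsection{Infinite output of monotone machines}
The machine model enters the proof of Lemma~\ref{lem:transfer} only through \eqref{eq:split} and \eqref{eq:mix}. For monotone machines, we leave the combined machine $U$ undefined on strings shorter than $c$. Both equations then hold for the outcome `the output is finite', since this outcome does not depend on the values of a machine on finitely many prefixes of the oracle.

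\begin{proof}[Proof of the first clause of Theorem~\ref{thm:models}]
Having finite output is a $\Sigma^0_2$ condition. Given $\alpha$, take $M$ from the proof of Lemma~\ref{lem:tot}. Let $N(\sigma)=0^k$, where $k\leq|\sigma|$ is greatest such that $M$ halts on all $n<k$ within $|\sigma|$ steps, querying only bits of $\sigma$. Then $N$ is monotone, and $N(X)$ is finite exactly when $X\in L_\alpha$. So the outcome is 2-full. Apply Lemma~\ref{lem:transfer} and take complements.
\end{proof}

\subsection{Cofiniteness and computability probabilities}
Write $K=\emptyset'$, and fix a computable enumeration $(K_s)$ with $K_0=\emptyset$ and a computable bijection $\pair{\cdot,\cdot}\colon\Nat^2\to\Nat$. A set that is c.e.\ in $X$, uniformly in $X$, is the domain of $M(X)$ for some oracle machine $M$. The next lemma is Rogers' movable marker construction \cite[Chapter IV]{Soare}, with the final positions of the markers described directly.

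\begin{lem}[From a $\Sigma^0_3$ class to an oracle machine]\label{lem:three}
For each $\Sigma^0_3$ class $C$ there is a set $B$, c.e.\ in $X$ uniformly in $X$ and in an index of $C$, such that $B$ is cofinite if $X\in C$ and $B$ computes $K$ if $X\notin C$.
\end{lem}
\begin{proof}
Write $X\in C\iff\exists j\,\forall m\,\exists s\ R(X,j,m,s)$ with $R$ computable. For each $j$, search for witnesses for $m=0,1,2,\dots$ in turn, and let $E_j$ be the set of steps at which this search moves on to the next $m$. Then $X\in C$ if and only if some $E_j$ is infinite. Let $F_k$ consist of $0$, the elements of $E_0\cup\dots\cup E_k$, and the stage at which $k$ enters $K$, if there is one. The sets $F_k$ are uniformly computable in $X$, so
\[
B=\{\pair{k,s}\mid s\notin F_k\ \text{ or }\ \exists t>s\ (t\in F_k)\}
\]
is c.e.\ in $X$. Its complement consists of the pairs $\pair{k,\max F_k}$ for which $F_k$ is finite. If $X\in C$, then almost all $F_k$ are infinite, so $B$ is cofinite. If $X\notin C$, then every $F_k$ is finite, so $B$ computes $k\mapsto\max F_k$. It therefore computes $K$, as $k\in K\iff k\in K_{\max F_k}$.
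\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cof}]
Let $D$ be the domain of $M(X)$. It is cofinite when $\exists m\,\forall n>m\ (n\in D)$. It is computable when there is an $e$ such that, for all $n$, $\varphi_e(n)$ halts and $\varphi_e(n)=1\Leftrightarrow n\in D$. Both conditions on $X$ are $\Sigma^0_3$. For a $\zj{2}$-left-c.e.\ real $\alpha\in[0,1]$, Lemma~\ref{lem:three} with $C=L_\alpha$ gives a machine for which both outcomes have probability $\alpha$. So both are 3-full, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{The probability of computing the halting problem}
We identify sets with their characteristic sequences. For a string $\rho$, let $\Phi_e(\rho)$ be the string of at most $|\rho|$ consecutive bits that the $e$th Turing functional outputs in $|\rho|$ steps with oracle $\rho$. Thus $\Phi_e$ is computable and monotone, and $A$ computes $K$ exactly when $\Phi_e(A)=K$ for some $e$.

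We claim no novelty for the next construction. It is the thickness argument of Shoenfield and Sacks with Lachlan's true stages, which underlies Yates' theorem on the index set of the complete c.e.\ sets \cite[Chapters VIII and XII]{Soare}.

\begin{lem}[From a $\Sigma^0_4$ class to an oracle machine]\label{lem:four}
For each $\Sigma^0_4$ class $C$ there is a set $A$, c.e.\ in $X$ uniformly in $X$, such that whenever $X$ does not compute $K$, the set $A$ computes $K$ if and only if $X\in C$.
\end{lem}
\begin{proof}
Write $C$ as a union of uniformly $\Pi^0_3$ classes and apply Lemma~\ref{lem:three} to their complements. We obtain sets $B_k$, uniformly c.e.\ in $X$, such that some $B_k$ computes $K$ if $X\in C$, and every $B_k$ is cofinite if $X\notin C$. We copy $B_k$ into column $k$ of $A$, subject to restraints.

Let $A_0$ and the string $\rho_0$ be empty. Given $A_s$ and $\rho_s$, let $r(e,s)$ be the greatest $u$ with $1\leq u\leq|\rho_s|$ such that
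\[
\Phi_e(\rho_s\restr(u-1))\ \text{ is a prefix of $K_s$ and a proper prefix of }\ \Phi_e(\rho_s\restr u),
\]
or $0$ if there is none. Form $A_{s+1}$ by adding to $A_s$ each $\pair{k,x}\leq s$ such that $x\in B_{k,s}$ and $\pair{k,x}\geq r(e,s)$ for all $e\leq k$. Let $\rho_{s+1}$ be the longest common prefix of $A_s$ and $A_{s+1}$ of length at most $s+1$, and let $A=\bigcup_s A_s$.

Call $s$ \emph{true} if $\rho_s\preceq A$. We have $|\rho_s|\to\infty$, and $s$ is true whenever $|\rho_t|\geq|\rho_s|$ for all $t>s$. So there are infinitely many true stages.

\emph{Claim 1. If $\Phi_e(A)\neq K$ for all $e\leq k$, then column $k$ of $A$ differs finitely from $B_k$.}

For each $e\leq k$ there is a $v$ such that $\Phi_e(A\restr v)$ either equals $\Phi_e(A)$ or is not a prefix of $K$. In both cases $r(e,s)\leq v$ at all large true stages $s$. So every large $\pair{k,x}$ with $x\in B_k$ eventually enters $A$.

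\emph{Claim 2. If $\Phi_e(A)=K$ and the columns $k<e$ of $A$ are computable, then $X$ computes $K$.}

Call $s$ \emph{good} if $A\setminus A_s$ has no element below $|\rho_s|$ in these columns. Goodness is decidable from $X$, and true stages are good. Let $\tau_s=\Phi_e(\rho_s\restr r(e,s))$. Since $\Phi_e(A)=K$, we have $|\tau_s|\to\infty$ along the true stages. So it suffices to show that $\tau_s\preceq K$ for every good $s$.

Suppose this fails for a good $s$. Let $\rho$ be the shortest prefix of $\rho_s$ with $\Phi_e(\rho)\not\preceq K$, so that $1\leq|\rho|\leq r(e,s)$. Let $\rho^-$ be $\rho$ without its last bit. Then $\Phi_e(\rho^-)$ is a proper prefix of $\Phi_e(\rho)$. It is also a prefix of both $K_s$ and $K$, and hence of $K_t$ for every $t\geq s$. Therefore, if $t\geq s$ and $\rho\preceq\rho_t$, then $r(e,t)\geq|\rho|$. In that case no number below $|\rho|$ enters $A$ at stage $t+1$: the restraint excludes the columns $k\geq e$, and goodness excludes the others. Thus $\rho\preceq\rho_{t+1}$. By induction $\rho\preceq A$, which contradicts $\Phi_e(A)=K$.

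Now suppose that $X\in C$ and $A$ does not compute $K$. By Claim 1, $A$ computes every $B_k$, and hence $K$, a contradiction. Finally, suppose that $X\notin C$ and $A$ computes $K$. Take the least $e$ with $\Phi_e(A)=K$. By Claim 1 the columns $k<e$ are cofinite, so $X$ computes $K$ by Claim 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The domain $D$ of $M(X)$ computes $K$ exactly when
\[
\exists e\,\forall n\,\exists\rho\ \big(\rho\preceq D\ \wedge\ |\Phi_e(\rho)|>n\ \wedge\ \Phi_e(\rho)\preceq K\big).
\]
The matrix is $\Delta^0_2$, so this condition on $X$ is $\Sigma^0_4$. The oracles that compute a given noncomputable set form a null class, by the theorem of de Leeuw, Moore, Shannon and Shapiro and of Sacks \cite[Chapter 8]{DH}. So for each $\zj{3}$-left-c.e.\ real $\alpha\in[0,1]$, Lemma~\ref{lem:four} with $C=L_\alpha$ gives a machine with probability $\alpha$. Hence the outcome is 4-full, and Lemma~\ref{lem:transfer} applies.
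\end{proof}

If the machines of Lemmas~\ref{lem:three} and~\ref{lem:four} output $n$ whenever they halt on $n$, then their ranges equal their domains. The complexity bounds apply to ranges as well, so Theorems~\ref{thm:cof} and~\ref{thm:hard} also hold with `range' in place of `domain'.

\section{Probabilities in the infinitary self-delimiting model}\label{sec:sd}
This model is due to Chaitin, and we use the formulation of \cite[Section 4.1]{BCP}. A machine is a partial computable function $M\colon2^{<\omega}\times\Nat\to2^{<\omega}$ with decidable domain such that, whenever $M(\sigma,n)$ is defined,
\begin{enumerate}[(a)]
\item $M(\sigma,m)$ is defined and is a prefix of $M(\sigma,n)$, for every $m<n$;
\item $M(\tau,n)=M(\sigma,n)$ for every $\tau\succeq\sigma$.
\end{enumerate}
If $M(\sigma,n)$ is defined for all $n$, then $M^\infty(\sigma)$ is the supremum of these strings. In this case we say that the machine \emph{converges} on each $X\in[\sigma]$, with output $M^\infty(\sigma)$. Universality refers to the maps $M^\infty$.

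By (b), convergence and the output are preserved when $\sigma$ is extended. This gives \eqref{eq:split}. It also gives \eqref{eq:mix}, where the combined machine is again undefined on strings shorter than $c$. So Lemma~\ref{lem:transfer} holds in this model.

\begin{proof}[Proof of the second clause of Theorem~\ref{thm:models}]
The outcomes `converges' and `converges with finite output' are both $\Sigma^0_2$. Let $\alpha\in[0,1]$ be $\mathbf{0}'$-left-c.e., and write $\tau\in S_\alpha\iff\exists t\,\forall m\ R(\tau,t,m)$ with $R$ computable. Let $M(\sigma,n)$ be the empty string if there are $\tau\preceq\sigma$ and $t\leq|\sigma|$ such that $R(\tau,t,m)$ holds for all $m\leq n$, and undefined otherwise. This is a machine of the required kind. For each $\sigma$ there are only finitely many pairs $(\tau,t)$, so $M^\infty(\sigma)$ is defined exactly when one of them works for all $m$. Hence $M$ converges exactly on $L_\alpha$, always with finite output. So both outcomes are 2-full, and Lemma~\ref{lem:transfer} applies.
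\end{proof}

\begin{rem}[Infinite output]\label{rem:sd}
By taking complements, the probabilities that a universal machine of this kind diverges \emph{or} has infinite output are the 2-random $\mathbf{0}'$-right-c.e.\ reals in $(0,1)$. The last clause of \cite[Theorem 1.5]{BCP} has to be read in this way, because it fails for convergence with infinite output. To see this, let a universal $V$ converge with probability $d$, and converge with finite output with probability $f$. The machine above for $\alpha=f$, with $0^n$ in place of the empty string, has infinite output with probability $f$. Combining it with $V$ as in \eqref{eq:mix}, with $c=1$, gives a universal machine that has infinite output with probability $(d-f)/2+f/2=d/2$. Since $d$ is 2-random and $\mathbf{0}'$-left-c.e., $d/2$ is not $\mathbf{0}'$-right-c.e.
\end{rem}

\end{document}
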